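\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{pusto}{}[subsection]
\def\bp{\begin{pusto}}
\def\ep{\end{pusto}}
\def\btl{$\blacktriangleleft$}
\def\btr{$\blacktriangleright$}
\def\mn{\medskip\noindent}
\def\e{\varepsilon}
\def\R{{\mathbb R}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\K{{\mathcal K}}
\def\Gr{\mathrm{Gr}}
\def\rG{\mathrm{G}}
\def\Lip{\operatorname{Lip}}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}
\def\wt{\widetilde}

\title{WRINKLED EMBEDDINGS IN H\"OLDER NORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Eliashberg and Mishachev showed that a rotation of the tangent planes of a
submanifold $V\subset W$ can be followed, up to a $C^0$-small error, by the
Gauss maps of wrinkled embeddings $V\to W$. We prove that the error can be
made small in the H\"older norm $C^{1/2}$, and that no larger exponent is
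possible. More generally, we find all pairs $(\alpha,\beta)$ for which the
wrinkled embeddings can be $C^\alpha$-close to the inclusion while their
Gauss maps are $C^\beta$-close to the rotation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Wrinkled embeddings and their Gauss maps}

A {\it wrinkled embedding} $f:V^n\to W^m$, $n<m$, is a smooth injective map
whose only singularities are cuspidal edges along finitely many spheres of
codimension one. It has a tangent plane at every point, and hence a Gauss map
$\rG df:V\to\Gr_nW$ to the bundle of $n$-planes tangent to $W$.

Let $i_V:V\hookrightarrow W$ be the inclusion of a compact submanifold.
A {\it tangential rotation} is a homotopy $G_t:V\to\Gr_nW$ which covers $i_V$
and starts at $\rG di_V$. The main theorem of Eliashberg and Mishachev
\cite[2.5.1]{EM09} provides a homotopy of wrinkled embeddings $f_t$,
$f_0=i_V$, such that $\rG df_t$ is $C^0$-close to $G_t$. Here we determine
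in which H\"older norms such an approximation exists.

\subsection{Main result and the idea of the proof}

We prove (Theorems \ref{main} and \ref{sharp}) that for a non-constant
smooth rotation one can make $f_t$ arbitrarily $C^\alpha$-close to $i_V$ and
$\rG df_t$ arbitrarily $C^\beta$-close to $G_t$ if and only if
\begin{equation}\label{range}
\beta\le\tfrac12,\qquad \alpha+\beta\le1,\qquad \alpha<1 .
\end{equation}
In particular, {\it the theorem of Eliashberg and Mishachev holds with
$C^{1/2}$ in place of $C^0$, and with no larger exponent}. There is no
restriction on the dimensions, and no new singularities are needed.

To see where the exponents come from, let $V$ be a vertical segment in the
plane and let $G_1$ be horizontal. A zigzag of width $\delta$ with slopes
$\pm\e$ rises by about $\e\delta$ in each period. Take
$\delta=\lambda^{-\alpha}$ and $\e=\lambda^{-\beta}$ with $\alpha+\beta=1$.
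As $\lambda\to\infty$, the displacement stays bounded in $C^\alpha$ and the
slope stays bounded in $C^\beta$. Our main lemma \ref{mainlemma} gives such
bounds in all dimensions. We magnify $W$ anisotropically, after which
finitely many local wrinkling patterns suffice for all $\e$ and $\delta$.

At the critical exponents these norms are bounded but not small. They are
controlled by the {\it defect}, the component of $df$ normal to the
prescribed plane. We therefore shrink the defect before wrinkling. A smooth
corrugation of H\"older size $c$ removes a portion of order $c^2$ of the
defect. For corrugations of widely separated frequencies these gains add
up, while the H\"older norms do not. Finally, the bounds of the main lemma
involve a curvature term, which we control by stretching $V$.

\subsection{Applications}

The main lemma gives the optimal growth of the Lipschitz constants of $f_t$
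and $\rG df_t$ in terms of the accuracy (Theorem \ref{rates}). It follows
that directed wrinkled embeddings can be chosen $C^\alpha$-close to $i_V$
for every $\alpha<1$, see \ref{directed}. We also show that the
approximation is possible in the Sobolev norm $W^{1/2,p}$ for $p>2$, but not
for $p=2$, see \ref{sobolev}.

\subsection{History of the problem}

{\bf A. Wrinkled embeddings.}
The $h$-principle for directed embeddings of open manifolds is due to Gromov
\cite{Gr86}. For closed manifolds, Spring \cite{Sp05} obtained a
non-parametric theorem with cuspidal corners, and the parametric theorem was
proved in \cite{EM09}. It is an ingredient of Murphy's classification of
loose Legendrians \cite{Mu}. \'Alvarez-Gavela \cite{AG18} proved its
Lagrangian and Legendrian analogues, and del Pino and Toussaint \cite{PT}
extended it to higher jets of submanifolds; see also the survey \cite{AG24}.
All these theorems approximate the prescribed planes or jets in the $C^0$
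sense. The higher jets in \cite{PT} are those of the unparametrized image,
so they do not control the Gauss map as a function on $V$.

\mn
{\bf B. H\"older and Lipschitz estimates.}
The necessity of (\ref{range}) is a direct consequence of L.~C.~Young's
inequality \cite{Yo}, which is used in the same way for H\"older maps to
Heisenberg groups, see \cite{HMS}. Our contribution is the sufficiency.
The use of separated frequencies comes from the classical lacunary series
which show that Young's inequality fails for $\alpha+\beta=1$. The idea of
getting Lipschitz bounds from dilations and finitely many models is due to
Gromov \cite{Gr96}, and was developed for jet spaces by Wenger and R.~Young
\cite{WY}. They construct horizontal maps, with no requirement that the
front be embedded or wrinkled. Explicit Legendrian approximations of curves
are given in \cite{HMW}. Our corrugations are variants of those of Nash and
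Kuiper \cite{Na,Ku}; for the corresponding question about H\"older exponents
of isometric embeddings see \cite{CDS}.

\subsection{Remark}

The $C^0$ theorems of \cite{EM09} are used in the proof, in the form stated
in \ref{EM}. All wrinkles in this paper come from there. The Appendix
contains a topological lemma on the speed of rotations.

\section{H\"older approximations of tangential rotations}

\subsection{Norms}

Throughout, $V^n$ is a compact submanifold, possibly with boundary, of a
manifold $W^m$ without boundary, $1\le n<m$, and $I=[0,1]$. Only a
neighborhood of $V$ matters. So we assume that $W\subset\R^N$ and that the
nearest point retraction $r$ onto $W$ has bounded derivatives.

A point of $\Gr_nW$ is a pair $(w,G)$ with $G\subset T_wW$. We record the
plane $G$ by the orthogonal projection $\theta$ of $\R^N$ onto $G^\perp$.
Thus $\Gr_nW\subset\R^N\times\operatorname{End}\R^N$, and maps to $\Gr_nW$
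can be subtracted. For a smooth vector function $u$ on a compact Riemannian
manifold, $\Lip u$ is the maximal norm of its derivative, $\|u\|_0=\max|u|$,
and
$$\|u\|_\gamma=\max\Big(\|u\|_0,\ \sup_{x\ne y}
\frac{|u(x)-u(y)|}{\dist(x,y)^\gamma}\Big),\qquad 0<\gamma\le1 .$$
Convergence to a smooth map in these norms does not depend on the choices
made. We will use the interpolation inequality
\begin{equation}\label{interp}
\|u\|_\gamma\le\max\big(\|u\|_0,\ (2\|u\|_0)^{1-\gamma}(\Lip u)^\gamma\big)
\end{equation}
and the following fact: if $u$ is smooth, $\gamma<1$ and
$\|u_\lambda\|_0\to0$, then
\begin{equation}\label{noadd}
\limsup\|u+u_\lambda\|_\gamma\le
\max\big(\|u\|_\gamma,\ \limsup\|u_\lambda\|_\gamma\big).
\end{equation}
Indeed, at distances $\le\rho$ the H\"older quotient of $u$ is at most
$\rho^{1-\gamma}\Lip u$, and at distances $\ge\rho$ that of $u_\lambda$ tends
to zero.

\subsection{Wrinkled embeddings}

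We follow \cite[2.3, 2.4]{EM09}. A {\it wrinkled embedding} is a smooth
injective map $f:V\to W$ which is an immersion outside finitely many
disjoint $(n-1)$-spheres, the {\it wrinkles}. Each wrinkle bounds a disk,
and near it $f$ is equivalent to the germ along the unit sphere of the map
$$(y,x)\mapsto\Big(y,\ x^3+3(|y|^2-1)x,\ \int_0^x(s^2+|y|^2-1)^2ds,\ 0,\dots,0\Big),
\qquad y\in\R^{n-1}.$$
For a $k$-manifold $B$, a map $f:B\times V\to W$ is a {\it fibered wrinkled
embedding} if the map $(b,v)\mapsto(b,f(b,v))$ has the same description in
the category of maps fibered over $B$. Here $y\in\R^{k+n-1}$, and the first
$k$ coordinates are coordinates on the base. For $B=I$ this gives a
{\it homotopy of wrinkled embeddings}, in which wrinkles are born and die at
finitely many moments.

The $x$-derivative of the model is $e\cdot(0,3,e,0,\dots,0)$, where
$e=x^2+|y|^2-1$. Hence the tangent plane extends {\it smoothly} across the
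wrinkles, and $\rG df$ is a smooth map. The same holds for the fiberwise
tangent plane in the fibered case.

\subsection{Main theorem}

Let $G_t$, $t\in I$, be a smooth tangential rotation of $V\subset W$ which is
constant on a closed, possibly empty, set $K\subset V$. In the next three
statements all norms are taken on $I\times V$.

\bp\label{main}
{\bf (H\"older approximation of a tangential rotation)}
Let $\alpha,\beta\ge0$ satisfy (\ref{range}). For every $\eta>0$ there is a
homotopy of wrinkled embeddings $f_t:V\to W$, $f_0=i_V$, fixed on $K$, such
that
$$\|f_t-i_V\|_\alpha<\eta,\qquad\|\rG df_t-G_t\|_\beta<\eta .$$
\ep

\bp\label{rates}
{\bf (Lipschitz bounds)}
There is a constant $C$, depending on the rotation, such that for all small
$\e$ and all $0<\delta\le\e$ there is a homotopy of wrinkled embeddings $f_t$,
$f_0=i_V$, fixed on $K$, with
$$\|f_t-i_V\|_0\le\delta,\quad\|\rG df_t-G_t\|_0\le\e,\quad
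\Lip f_t\le C/\e,\quad\Lip\rG df_t\le C/\delta .$$
\ep

\bp\label{sharp}
{\bf (Sharpness)}
Suppose that the rotation is not constant. Then the conclusion of \ref{main}
fails for all $\alpha,\beta\in[0,1]$ which violate (\ref{range}). Moreover,
there is $c>0$ such that for small $\e$ and $\delta$ the first two
inequalities of \ref{rates} force $\Lip f_t\ge c/\e$ and
$\Lip\rG df_t\ge c/\delta$.
\ep

\noindent\btl\,
{\bf Remark.} As in \cite{EM09}, the Gauss map takes values in $\Gr_nW$, so
$f$ is one of its components. For $W=\R^m$ one could forget this component
and ask about exponents $\beta>1/2$ with $\alpha\le1-\beta$. We do not
answer that question.
\btr

\subsection{Fibered case}

Fix a closed Riemannian manifold $B$ of dimension $k\ge1$, and put
$\V=B\times V$, $\W=B\times W$. Fix a closed set $\K\subset\V$ which contains
a neighborhood of $B\times\partial V$. Fix also a closed hypersurface
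$S\subset\Int V$, possibly empty, and a metric on $V$ in which $S$ is totally
geodesic. The symbols $d$ and $\nabla$ denote derivatives along $V$, while
$\Lip$ and the H\"older norms refer to all of $\V$.

A {\it formal embedding} is a smooth map $F=(f,G):\V\to\Gr_nW$ such that all
maps $f(b,\cdot)$ are smooth embeddings. We write $T=df(TV)$ for its field of
tangent planes. The {\it defect} of $F$ is
$$\omega=\theta\circ df:TV\to\R^N .$$
It vanishes exactly where $T=G$. We denote by $|\omega|$ its Hilbert--Schmidt
norm. A {\it rotation} for $F$ is a continuous homotopy of planes
$\Gamma_s(z)\subset T_{f(z)}W$, $s\in I$, from $T$ to $G$, which is constant
for $z\in\K$. It has {\it speed} $\le L$ if it is $L$-Lipschitz in $s$.

\bp\label{fibered}
{\bf (H\"older approximation of a formal embedding)}
Let $F=(f,G)$ be a formal embedding which admits a rotation, and let
$\alpha,\beta\ge0$ satisfy (\ref{range}). For every $\eta>0$ there is a
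fibered wrinkled embedding $f'$, equal to $f$ on $\K$, such that
$$\|f'-f\|_\alpha<\eta,\qquad\|\rG df'-F\|_\beta<\eta .$$
Its wrinkles miss $B\times S$ and bound disks of diameter less than $\eta$.
\ep

The proof occupies Sections \ref{sec:models}--\ref{sec:proof}. Unless another
dependence is stated, $C$ denotes constants which depend only on
$W\subset\R^N$ and $k$. The constants in $O(\cdot)$ may depend on $F$.

\subsection{Local models}\label{sec:models}

Put $\V_0=\R^k\times\R^n\subset\W_0=\R^k\times\R^m$, both fibered over $\R^k$.
Let $D_\rho\subset\W_0$ be the closed ball of radius $\rho$ about the origin.
A {\it model rotation} is a continuous homotopy
$\Gamma_s:\V_0\to\Gr_n(\R^m)$, $\Gamma_0\equiv\R^n$, which is constant outside
$D_3$. Here $\Gr_n(\R^m)$ is the Grassmannian of linear subspaces with its
standard metric. Put $|\Gamma|(x)=\max_s\dist(\Gamma_s(x),\R^n)$.

\bp\label{EM}
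{\bf (Eliashberg--Mishachev)}
Let $\Gamma$ be a model rotation which is constant outside a compact subset
of an open set $U\subset\V_0$. Let $H\subset\V_0$ be an affine hyperplane
transverse to the fibers, and let $\eta,\rho>0$. Then there exist
\begin{itemize}
\item[\rm(a)] a fibered isotopy $\V_0\to\W_0$ of the inclusion, whose
fiberwise tangent planes at time $s$ are $\eta$-close to $\Gamma_s$ on $H$;
\item[\rm(b)] a fibered wrinkled embedding $\V_0\to\W_0$, whose fiberwise
tangent planes are $\eta$-close to $\Gamma_1$ everywhere.
\end{itemize}
Both move points by less than $\rho$ and agree with the inclusion outside a
compact subset of $U$.
\ep

Part (a) is \cite[2.2.1]{EM09} in the relative parametric form for arbitrary
rotations (Remarks 2 and 3 there; see also \cite[4.4.1]{EM02}). Part (b) is a
special case of \cite[2.9.1]{EM09}.

A map is called {\it $\mu$-continuous} if it has the modulus of continuity
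$\mu$.

\bp\label{finite}
{\bf (Finitely many models)}
Fix $\mu$, $H$ and small $\eta,\rho>0$. There are finite lists of fibered
diffeotopies $h_s$ of $\W_0$, supported in $\Int D_4$, and of fibered wrinkled
embeddings $j$, with the following property. For every $\mu$-continuous model
rotation $\Gamma$, the conclusions of \ref{EM} hold with
$U=\{|\Gamma|>\eta/10\}$ for some $h_s|_{\V_0}$ and some $j$ from the lists.
\ep

\noindent{\bf Proof.}
Compose $\Gamma$ with a self-map of the Grassmannian which collapses the
$\eta/3$-ball about $\R^n$ to its center and moves points by at most $\eta/3$.
Apply \ref{EM} to the result, with the open set $\{|\Gamma|>\eta/5\}$ and the
accuracy $\eta/3$, and extend the isotopy to a fibered diffeotopy. The maps
obtained serve for all model rotations within $\eta/10$ of $\Gamma$. By the
Arzel\`a--Ascoli theorem, finitely many such neighborhoods cover the set of
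$\mu$-continuous model rotations.
\qed

\subsection{Uniform wrinkling}

Given a formal embedding, we view $\V$ as a submanifold of $\W$ by means of
$(b,v)\mapsto(b,f(b,v))$. Let $Z$ be the closure of $\V\setminus\K$, and let
$H_0=\R^k\times\R^{n-1}\subset\V_0$. A {\it flat atlas} is a family of fibered
embeddings $\varphi_z:D_{100}\to\W$, $z\in Z$, with $\varphi_z(0)=z$, such that
\begin{itemize}
\item[(i)] $\varphi_z^{-1}(\V)=\V_0\cap D_{100}$, and
$\varphi_z^{-1}(B\times S)=H_0\cap D_{100}$ if $z\in B\times S$;
\item[(ii)] if $\varphi_z(D_{10})$ meets $\varphi_{z'}(D_{10})$, then
$\varphi_z^{-1}\varphi_{z'}$ is defined on $D_{20}$ and is within $1/100$ of an
isometry in the $C^2$ norm.
\end{itemize}

\bp\label{uniform}
{\bf (Wrinkling in a flat atlas)}
Let $\Gamma$ be a rotation which is $\mu$-continuous on
$(\V_0\cap D_{10})\times I$ in every chart of a flat atlas. Then there is a
fibered wrinkled embedding $g:\V\to\W$ such that
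\begin{itemize}
\item $g$ is the inclusion near every point at which $\Gamma$ is constant;
\item each wrinkle misses $B\times S$ and bounds a disk in some
$\varphi_z(D_2)$;
\item in every chart, $\rG dg(0)$ is within $1/10$ of $(0,\Gamma_1(0))$, and
the derivative of $\rG dg$ at $0$ is bounded in terms of $k,m,\mu$ only.
\end{itemize}
\ep

\noindent{\bf Proof.}
In this proof {\it uniform} means depending only on $k,m,\mu$. The letter $d$
denotes the differential along the fibers.

\mn
{\bf A. Walls.}
Choose a maximal set of points of $Z\cap(B\times S)$ whose sets
$\varphi_z(D_{1/4})$ are disjoint. Extend it to a maximal set $\{z_i\}$ of
points of $Z$ with this property, and put $\varphi_i=\varphi_{z_i}$. By (ii)
and a volume count, any $\varphi_z(D_{10})$ meets at most a uniform number $J$
of the sets $\varphi_i(D_{10})$. Hence $\{z_i\}$ is finite, and we can color
it with $J$ colors so that the sets $\varphi_i(D_{10})$ of each color are
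disjoint. By maximality, the sets $\varphi_i(D_1)$ cover $Z$, and the sets
$\varphi_i(H_0\cap D_1)$ cover $Z\cap(B\times S)$.

Fix a convex polytope $Q\subset\V_0\cap D_2$ which contains $\V_0\cap D_1$ and
whose facets lie in hyperplanes $H_1,\dots,H_p$ transverse to the fibers. The
sets $\varphi_i(H\cap D_2)$, $H\in\{H_0,\dots,H_p\}$, are called {\it walls}.

\mn
{\bf B. Making the rotation constant on the walls.}
We perform $l_0=J(p+1)$ rounds, one for each color and each $H$. Fix a smooth
function $\chi:\V_0\to I$ equal to $1$ on $D_2$ and to $0$ outside $D_3$. Fix
also a smooth function $\zeta:[0,\infty)\to I$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$.

Let $\Gamma$ be the current rotation. In each chart of the given color, apply
\ref{finite} with $\rho=\eta$ to the model rotation $\Gamma_{\chi(x)s}(x)$. We
get a diffeotopy $h_s$. Put $P_s(x)=d_xh_s(\R^n)$. Move $\Gamma_s(x)$ towards
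$P_s(x)$ along the shortest geodesic, by the fraction
$$\chi(x)\,\zeta\big(\dist(\Gamma_s(x),P_s(x))/\eta\big)$$
of its length, and call the result $\wt\Gamma_s(x)$. The new rotation is
$$\Gamma'_s(x)=(d_xh_s)^{-1}\,\wt\Gamma_s(x).$$
It equals $\Gamma$ outside $D_4$ and is constant on $H\cap D_2$. If $\Gamma$ is
constant at $x$, then $h_s$ fixes $\V_0$ near $x$, and so $\Gamma'$ is constant
at $x$. The map $h_1$ carries $(x,\Gamma_1'(x))$ to within $3\eta$ of
$(x,\Gamma_1(x))$. The maps $h_1$ of one round have disjoint supports and
define a fibered diffeomorphism of $\W$.

Let $h^l$ and $\Gamma^l$ be the diffeomorphism and the rotation produced by
round $l$, and put $\Phi_l=h^1\circ\dots\circ h^l$. We claim that there are
uniform $\mu_l,\rho_l,C_l$ such that in every chart of the atlas
\begin{itemize}
\item $\Gamma^l$ is $\mu_l$-continuous on $(\V_0\cap D_{10})\times I$;
\item $\Phi_l$ maps $D_{\rho_l}$ into $D_1$, and there its first two
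derivatives and the inverse of its first derivative are bounded by $C_l$;
\item $\Phi_l$ carries $(0,\Gamma^l_1(0))$ to within $l/(20l_0)$ of the
original $(0,\Gamma_1(0))$.
\end{itemize}
Suppose this holds for $l$. In the next round choose $\eta$ small in terms of
$\rho_l$ and $C_l$. This gives the third property for $l+1$. The diffeotopies
of that round come from a finite list determined by $\mu_l$, $H$ and $\eta$.
Together with (ii), this gives the first two properties.

The last rotation $\Gamma^*=\Gamma^{l_0}$ is constant on all walls and wherever
the original rotation was constant. In particular, it is constant on
$B\times S$.

\mn
{\bf C. Wrinkling the cells.}
The open sets
$$U_i=\varphi_i(\Int Q)\setminus\bigcup_{i'<i}\varphi_{i'}(Q)\subset\V$$
are disjoint, and $\Gamma^*$ is constant outside their union. In the chart
$\varphi_i$, extend $\Gamma^*|_{U_i}$ by the constant rotation. The result
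$\Gamma^{*i}$ is a $\mu_{l_0}$-continuous model rotation. Take $\eta$ small in
terms of $\rho_{l_0}$ and $C_{l_0}$, and then $\rho\le\eta$ with
$\mu_{l_0}(10\rho)<\eta/10$. Let $j_i$ be the wrinkled embedding which
\ref{finite} assigns to $\Gamma^{*i}$. Its support lies in
$\{|\Gamma^{*i}|>\eta/10\}$, so the $10\rho$-neighborhood of the support in
$\V_0$ lies in $\varphi_i^{-1}(U_i)$.

Let $j:\V\to\W$ be given by $j_i$ on $U_i$ and by the inclusion elsewhere.
Suppose that $j(x)=j(x')$ with $x$ in the support of $j_i$. By (i) and (ii),
$x'$ is within $3\rho$ of $x$ in the chart $\varphi_i$. Hence $x'\in U_i$, and
$x'=x$. So $j$ is injective, and it is a fibered wrinkled embedding. The disks
bounded by the wrinkles of $j_i$ lie in $Q$, since $Q$ is convex. The maps
$j_i$ come from a uniform finite list and have smooth Gauss maps. Therefore
$g=\Phi_{l_0}\circ j$ has the required properties.
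\qed

\subsection{Main lemma}

A continuous function $\Lambda\ge1$ on $\V$ is a {\it bending bound} for a
formal embedding $F$ if
$$|d\theta(u)|\le\Lambda|df\,u|,\qquad
|\theta\,\nabla^2f(u,u')|\le\Lambda\,|df\,u|\,|df\,u'|
\qquad\text{for all }u,u'\in\ker\omega .$$
Every sufficiently large constant is a bending bound.

\bp\label{mainlemma}
{\bf (Wrinkling with estimates)}
Let $F=(f,G)$ be a formal embedding with a Lipschitz rotation $\Gamma$ of speed
$\le L$ and a bending bound $\Lambda$. Let $\kappa>0$ satisfy
$\Lambda|\omega|\le\kappa$. Then for all sufficiently small $\e$ and all
$0<\delta\le\e$ there is a fibered wrinkled embedding $f'$, equal to $f$ on
$\K$, such that
$$\|f'-f\|_0\le\delta,\quad\|\rG df'-F\|_0\le C\e,\quad
\Lip f'\le\frac{C\kappa}\e,\quad\Lip\rG df'\le\frac{C\kappa}\delta .$$
Its wrinkles miss $B\times S$ and bound disks of diameter $O(\delta)$. The
constant $C$ depends only on $W$, $k$ and $L$.
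\ep

\noindent{\bf Proof.}
By compactness, there is $\e_1>0$ such that at every point of $\V$
\begin{equation}\label{bend}
\begin{gathered}
|d\theta(u)|\le2\Lambda\quad\text{and}\quad|\theta\,\nabla^2f(u,u')|\le2\Lambda\\
\text{whenever}\quad|df\,u|,\,|df\,u'|\le1\quad\text{and}\quad
|\omega u|,\,|\omega u'|\le\e_1 .
\end{gathered}
\end{equation}
We will choose, in this order, a large $M$ depending only on $W$ and $k$, a
large $A$ depending on $F$, and a small $\e$. Call a quantity {\it small} if it
is at most $C/M+O(1/A)+o(1)$. Here the constant in $O(1/A)$ is independent of
$A$, and $o(1)\to0$ as $\e\to0$, uniformly in $\delta\le\e$ and in the point of
$\V$. The word {\it close} is used in the same sense.

\mn
{\bf A. Rescaling.}
For $z=(b,v)\in\V$ and $0<\sigma\le1$ put
$$\delta_z=\frac{\delta}{M\Lambda(z)},\qquad
R_{z,\sigma}=1+(\sigma^{-1}-1)\,\theta(z),\qquad R_z=\delta_z^{-1}R_{z,\e}.$$
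These operators preserve $G(z)$ and $T_{f(z)}W$. Note that
$\Lambda(z)\delta_z/\e\le1/M$. For $z\in Z$ we magnify $B\times\R^N$ near $z$ by
the map
$$\Psi_z(\exp_ba,\,w)=\big(Aa/\delta_z,\ R_z(w-f(\exp_ba,v))\big).$$
Let $E_z$ be the complement to $T(z)$ in $T_{f(z)}W$ for which
$R_zE_z\perp R_zT(z)$. On $T_bB\oplus T_vV\oplus E_z$ consider the Euclidean
norm
$$\|(a,u,y)\|^2=|Aa/\delta_z|^2+|R_z(df\,u+y)|^2 .$$
Identify the three summands isometrically with $\R^k$, $\R^n$ and $\R^{m-n}$,
taking $T_vS$ to $\R^{n-1}$ if $v\in S$. Define
$$\varphi_z(a,u,y)=\big(\exp_ba,\ r(f(\exp_ba,\exp_vu)+y)\big).$$
A unit vector satisfies
\begin{equation}\label{unit}
|a|\le\delta_z/A,\qquad|df\,u|\le\delta_z,\qquad|\omega u|\le\e\delta_z,
\qquad|y|\le\delta_z .
\end{equation}

The differential of $\Psi_z\varphi_z$ at $0$ is an isometric embedding. Consider
its second derivatives at $0$ on unit vectors, recalling that
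$\|R_z\|=(\e\delta_z)^{-1}$. The $aa$-derivative vanishes, and the
$au$-derivative is $O(1/A)$. The $uu$-derivative is $R_z\nabla^2f(u,u')$, which
is at most $2/M+O(\delta)$ by (\ref{bend}). The derivatives involving $y$ come
from the second derivative of $r$ and are at most $C/M+O(1/A)$. All third
derivatives are $O(\delta_z^2/\e)=O(\delta)$ on $D_{1000}$. Hence
\begin{equation}\label{flat}
\Psi_z\varphi_z\ \text{is $C^2$-close on $D_{1000}$ to a linear isometric
embedding.}
\end{equation}
In particular, $\varphi_z$ embeds $D_{1000}$. Similarly, the derivative of
$\theta\circ\varphi_z$ on $\V_0\cap D_{1000}$ is at most
$2\Lambda\delta_z+O(\delta_z/A)+O(\delta^2)$. Hence on this set the matrix
function
\begin{equation}\label{RR}
z'\mapsto R_{z',\e}R_{z,\e}^{-1}
=1+(\e^{-1}-1)\big(\theta(z')-\theta(z)\big)R_{z,\e}^{-1}
\end{equation}
is $C^1$-close to the identity matrix.

\mn
{\bf B. The charts $\varphi_z$ form a flat atlas.}
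We first show that
\begin{equation}\label{proper}
z'\in\V,\quad|\Psi_z(z')|\le200\quad\Longrightarrow\quad
z'\in\varphi_z(\V_0\cap D_{700}).
\end{equation}
Write $z'=(b',v')$ and $b'=\exp_ba$. The maps $f(b',\cdot)$ form a compact
family of embeddings, so $v'=\exp_vu$ with $|u|=O(\delta_z)$. By Taylor's
formula,
\begin{equation}\label{taylor}
f(b',v')-f(b',v)=df\,u+\tfrac12\nabla^2f(u,u)+O(\delta_z^2/A)+O(\delta_z^3).
\end{equation}
The left side has norm at most $200\delta_z$, and its image under $\theta(z)$
has norm at most $200\e\delta_z$. Hence $|df\,u|\le201\delta_z$ and
$|\omega u|=O(\e\delta_z)$. So (\ref{bend}) applies to $u/(201\delta_z)$, and
then (\ref{taylor}) gives $|\omega u|\le201\e\delta_z$. This proves
(\ref{proper}). Property (i) follows from (\ref{flat}), (\ref{proper}) and the
fact that $S$ is totally geodesic.

Now let $z'=(b',v')\in Z$, and suppose that $\varphi_z(D_{10})$ and
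$\varphi_{z'}(D_{10})$ have a common point, lying over $b''\in B$. Then
$\dist(z,z')=O(\delta)$. Hence $\delta_{z'}/\delta_z=1+o(1)$ and
$\theta(z')-\theta(z)=O(\delta)$. The vector $w=f(b'',v')-f(b'',v)$ therefore
satisfies $|w|\le23\delta_z$ and $|\theta(z)w|=O(\e\delta_z)$. Writing
$z'=(\exp_ba,\exp_vu)$, we get
$$|a|\le21\delta_z/A,\qquad|df\,u|\le24\delta_z,\qquad|\omega u|=O(\e\delta_z).$$
By (\ref{bend}), $\e^{-1}|\theta(z')-\theta(z)|$ is small. By the identity in
(\ref{RR}), $R_zR_{z'}^{-1}$ is close to the identity. Thus $|R_zw|\le23$, and
(\ref{proper}) and (\ref{flat}) give $\|(0,u,0)\|\le40$.

On the first component, $\Psi_z\Psi_{z'}^{-1}$ is a magnified change of normal
coordinates on $B$. On the second component, over a point $b''\in B$, it is
$$x\mapsto R_zR_{z'}^{-1}x+R_z\big(f(b'',v')-f(b'',v)\big).$$
The last term is the second component of $\Psi_z\varphi_z(\cdot,u,0)$, so it is
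$C^2$-close to a constant by (\ref{flat}). It follows that
$\Psi_z\varphi_{z'}$ is $C^2$-close on $D_{20}$ to an affine isometric
embedding, and its norm is at most $50$ there. The connected set
$\varphi_{z'}(D_{20})$ thus misses $\varphi_z(\partial D_{100})$, and so lies in
$\varphi_z(D_{100})$. Property (ii) now follows from (\ref{flat}) and the
formula $\varphi_z^{-1}\varphi_{z'}=(\Psi_z\varphi_z)^{-1}(\Psi_z\varphi_{z'})$.

\mn
{\bf C. An equicontinuous rotation.}
In these charts $\Gamma$ may turn very fast, so we replace it. Put
$$T_\sigma(z)=R_{z,\sigma}T(z),\qquad\e\le\sigma\le1 .$$
We claim that in every chart $\varphi_z$ the map $z'\mapsto T_\sigma(z')$ has
small derivative on $\V_0\cap D_{10}$, uniformly in $\sigma$.

The plane $T_\sigma$ is the image of $J_\sigma=df+(\sigma^{-1}-1)\omega$. So it
suffices to estimate the covariant derivative of $J_\sigma$ along a unit vector
of the chart, applied to a vector $u'$ with $|J_\sigma u'|=1$. Such a vector
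satisfies $|df\,u'|\le1$ and $|\omega u'|\le\sigma$. Let $u$ be the
$V$-component of the unit vector at $z'$. By (\ref{unit}),
$|df\,u|\le2\delta_z$ and $|\omega u|=O(\e\delta_z)$. The quantity to be
estimated is
$$O(\delta)+(\sigma^{-1}-1)
\big(d\theta(u)\,df\,u'+\theta\,\nabla^2f(u,u')+O(\delta_z/A)\big).$$
For $\sigma\ge\e_1$ it is $O(\delta)$. For $\sigma<\e_1$, by (\ref{bend}) at
$z'$, it is at most $8\Lambda(z')\delta_z/\e+O(1/A)+O(\delta)$. This proves the
claim.

Let $\vartheta(z,\sigma)$ be the sum of the principal angles between
$T_\sigma(z)$ and $G(z)$. The operator $R_{z,\sigma}$ turns the principal
vectors of $T(z)$ in fixed mutually orthogonal planes, dividing the tangent of
each principal angle by $\sigma$. All these angles are monotone in $\sigma$, in
the same direction. Hence
\begin{equation}\label{angle}
\dist(T_\sigma(z),T_{\sigma'}(z))\le|\vartheta(z,\sigma)-\vartheta(z,\sigma')| .
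\end{equation}
Define a path $\Delta_s(z)$, $s\in I$, as follows. For $s\le1/2$ it runs along
the arc $\{T_\sigma(z)\}$ from $T_\e(z)$ to $T_1(z)=T(z)$, so that $\vartheta$
is an affine function of $s$. By (\ref{angle}) this determines the path. For
$s\ge1/2$ put $\Delta_s=\Gamma_{2s-1}$.

In all charts, $\Delta$ has a modulus of continuity which depends only on $N$
and $L$. For $s\ge1/2$ this holds because $\Gamma$ is Lipschitz, has speed
$\le L$, and the charts have derivative $O(\delta)$. For $s,s'\le1/2$, let
$(x,s)$ be near $(x',s')$ in a chart, and write $\Delta_s(x)=T_\sigma(x)$,
$\Delta_{s'}(x')=T_{\sigma'}(x')$. By the claim, $T_\sigma(x)$ is near
$T_\sigma(x')$. The sum of the principal angles is a uniformly continuous
function of two planes. Hence $\vartheta(x,\cdot)$ is uniformly near
$\vartheta(x',\cdot)$. So both $\vartheta(x',\sigma)$ and
$\vartheta(x',\sigma')$ are near $\vartheta(x,\sigma)$. By (\ref{angle}),
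$T_\sigma(x')$ is near $T_{\sigma'}(x')$, as required.

Now put $\Gamma'_s(z)=R_{z,\e}^{-1}\Delta_s(z)$. This is a rotation from $T$ to
$G$, constant on $\K$. The map $\Psi_z$ takes $\Gamma'_s(z')$ to
$R_{z,\e}R_{z',\e}^{-1}\Delta_s(z')$. By (\ref{flat}) and (\ref{RR}), $\Gamma'$
is $\mu$-continuous in all charts, where $\mu$ depends only on $N$ and $L$.

\mn
{\bf D. The estimates.}
Apply \ref{uniform} to $\Gamma'$. Write $g(b,v)=(b,f'(b,v))$ and
$\rG df'=(f',G')$. Outside $Z$ we have $\rG df'=F$. Let $z=(b,v)\in Z$. By
\ref{uniform} and (\ref{flat}), the function
$(b',v')\mapsto R_z(f'(b',v')-f(b',v))$ has norm at most $1$ at $z$, and its
derivative there is at most $C$ with respect to $\|\cdot\|$.

For the same reason, near $z$ the plane $R_zG'$ is the graph of a linear map
$P:G(z)\to G(z)^\perp$, whose value and derivative at $z$ are at most $C$. Then
$G'$ is the graph of $\e P$. So $|f'-f|\le\delta_z$ and
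$|\theta'-\theta|\le C\e$ at $z$.

Finally, a vector $(a,u)$ of unit Riemannian length has
$\|(a,u,0)\|\le\delta_z^{-1}(|\omega|/\e+O(1))$. Hence the derivatives of $f'$
and $\theta'$ at $z$ are at most
$$\frac{C|\omega|}\e+O(1)\qquad\text{and}\qquad
\frac{CM\Lambda\,(|\omega|+O(\e))}\delta$$
respectively. For small $\e$ this gives the stated bounds.
\qed

\subsection{Reduction of the defect}

A homotopy of formal embeddings is {\it admissible} if it is constant near the
zero set of the initial defect and creates no new zeros of the defect.

We make our perturbations in $\R^N$ and return to $W$ by the map
$\hat r(w,G)=(r(w),d_wr(G))$. This is a smooth retraction onto $\Gr_nW$ of its
neighborhood in $\R^N\times\Gr_n(\R^N)$. If $(f',G')=\hat r(\wt f,\wt G)$, then
$\theta'\circ dr$ vanishes on $\wt G$. Hence
\begin{equation}\label{project}
\omega'=\theta'\circ dr\circ\wt\omega,\qquad\text{where }\
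\wt\omega=\wt\theta\circ d\wt f .
\end{equation}
Fix functions $\psi_1,\dots,\psi_q$ on $V$ such that $|\nabla\psi_j|\le1$ and
$\sum_jd\psi_j(u)^2\ge|u|^2$ for all $u\in TV$. In this subsection
$\alpha+\beta=1$ and $0<\beta\le1/2$.

\bp\label{corrugation}
{\bf (One corrugation)}
Let $F$ be a formal embedding, $\psi$ one of the $\psi_j$, and $0<c\le1/2$. Let
$\chi:\V\to I$ be a smooth function supported in $\{\omega\ne0\}$. For large
$\lambda$ there are formal embeddings $F^\lambda$, admissibly homotopic to $F$,
such that
\begin{equation}\label{newdefect}
\omega^\lambda\to\omega-c^2\chi^2\,\omega(\nabla\psi)\otimes d\psi
\qquad\text{uniformly as }\lambda\to\infty,
\end{equation}
and, with $c'=Cc(1+\|\omega\|_0)$,
\begin{align*}
\|f^\lambda-f\|_0&\le c'\lambda^{-\alpha},&\Lip(f^\lambda-f)&\le c'\lambda^{1-\alpha},\\
\|F^\lambda-F\|_0&\le c'\lambda^{-\beta},&\Lip(F^\lambda-F)&\le c'\lambda^{1-\beta}.
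\end{align*}
\ep

\noindent{\bf Proof.}
We first find directions in $G$ along which $V$ can slide freely. Let $\theta_T$
be the orthogonal projection onto $T^\perp$. The non-negative symmetric operator
$\Theta=(1-\theta)\theta_T(1-\theta)$ has kernel $G^\perp\oplus(G\cap T)$. So
for some $\rho>0$ its largest eigenvalue exceeds $3\rho$ on the support of
$\chi$. Let $\zeta$ be a smooth function equal to $0$ on $(-\infty,2\rho]$ and
to $1$ on $[3\rho,\infty)$. The operator $\Pi=\zeta(\Theta)$ depends smoothly on
$z\in\V$. For the standard basis $e_1,\dots,e_N$ of $\R^N$ put
$$\tau_j=\chi\,\Pi e_j/|\Pi|,\qquad\text{so that}\quad
\tau_j\in G,\quad\sum|\tau_j|^2=\chi^2 .$$
Here $|\Pi|$ is the Hilbert--Schmidt norm. We claim:
\begin{itemize}
\item[$(*)$] if $X(z)\in\operatorname{Im}\Pi(z)$ is a smooth field and
$\|X\|_0$ is small enough, then $r(f+X)$ is a family of embeddings, whatever the
derivatives of $X$ are.
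\end{itemize}
Indeed, given $z_0$, choose $\rho'\in(\rho,2\rho)$ which is not an eigenvalue of
$\Theta(z_0)$. Near $z_0$ the eigenspaces with eigenvalues greater than $\rho'$
span a smooth bundle $E$. It contains $\operatorname{Im}\Pi$, and $E\cap T=0$.
Hence the map $(b,v,X)\mapsto(b,r(f(b,v)+X))$ embeds a neighborhood of $(z_0,0)$
in the total space of $E$. So it embeds all small sections of $E$ near $z_0$.
Finitely many such neighborhoods cover $\V$. Points at a definite distance from
each other have distinct images because $X$ is small. This proves $(*)$.

Put $\nu=\omega(\nabla\psi)$ and
$$Y(z,s)=\sqrt2\,\sum_{j=1}^N\cos(js)\,\tau_j(z).$$
The mean value of $|Y|^2$ in $s$ is $\chi^2$. So the functions
$\widehat Y=\int_0^sY$ and $P=\int_0^s(|Y|^2-\chi^2)$ are $2\pi$-periodic in
$s$. For $z=(b,v)$ define
\begin{align*}
h(z)&=\big(b,\ \exp_v(\lambda^{-1}c^2P(z,\lambda\psi(v))\,\nabla\psi)\big),\\
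\wt f(z)&=f(h(z))+c\lambda^{-\alpha}\,\widehat Y(h(z),\lambda\psi(v)),\\
\wt G(z)&=\big\{w+c\lambda^{-\beta}\langle Y(h(z),\lambda\psi(v)),w\rangle\,
\nu(h(z))\ :\ w\in G(h(z))\big\},
\end{align*}
and let $F^\lambda=\hat r(\wt f,\wt G)$. In local coordinates,
$$dh=1+c^2(|Y|^2-\chi^2)\,\nabla\psi\otimes d\psi+O(\lambda^{-1}).$$
The main term is bounded and has determinant at least $1-c^2$. Thus $h$ is a
local diffeomorphism, $C^0$-close to the identity and equal to it near the
boundary. So it is a diffeomorphism. By $(*)$, applied to
$X=\wt f\circ h^{-1}-f$, the map $F^\lambda$ is a formal embedding.

The four estimates follow directly from the formulas, since $\beta\le\alpha$ and
$|Y|,|\widehat Y|\le C$. The reparametrization $h$ and the dependence of the
coefficients on $z$ contribute only $O(\lambda^{-1})$ to the values and $O(1)$ to
the derivatives.

By the definition of $\wt G$, we have
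$\wt\theta Y=-c\lambda^{-\beta}|Y|^2\,\wt\theta\nu$. Also
$$d\wt f=df\circ dh+c\lambda^{1-\alpha}\,Y\otimes d\psi+O(\lambda^{-\alpha}).$$
Since $1-\alpha=\beta$ and $\wt\theta\to\theta$, we get
$$\wt\omega=\omega\circ dh-c^2|Y|^2\,\nu\otimes d\psi+o(1)
=\omega-c^2\chi^2\,\nu\otimes d\psi+o(1).$$
With (\ref{project}) this gives (\ref{newdefect}).

Finally, let the amplitude vary from $0$ to $c$. All error terms above are
uniform in the amplitude. The limit in (\ref{newdefect}) is the composition of
$\omega$ with an automorphism of $TV$, so it does not vanish on the support of
$\chi$. Hence for large $\lambda$ we obtain an admissible homotopy.
\qed

\bp\label{defect}
{\bf (Small defect)}
Let $\eta,\kappa>0$. Every formal embedding $F$ is admissibly homotopic to a
formal embedding $F'$ with
$$\|f'-f\|_\alpha<\eta,\qquad\|F'-F\|_\beta<\eta,\qquad\|\omega'\|_0<\kappa .$$
\ep

\noindent{\bf Proof.}
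Fix a small $c$. A {\it cycle} consists of $q$ applications of
\ref{corrugation}, with $\psi=\psi_1,\dots,\psi_q$. Each time we take $\chi=1$ on
the set where the current defect has norm at least $\kappa/2$. Up to an error
which tends to zero as $\lambda\to\infty$, one step changes $\omega$ by at most
$c^2|\omega|$ and decreases $|\omega|^2$ by at least
$c^2\chi^2|\omega(\nabla\psi_j)|^2$.

Suppose that $m_0=\|\omega\|_0\ge\kappa$ at the start of a cycle, and consider a
point where $|\omega|\ge3m_0/4$. If $qc^2\le1/8$, then $\chi=1$ at this point
during the whole cycle. Since $\sum_j|\omega(\nabla\psi_j)|^2\ge|\omega|^2$, the
cycle decreases $|\omega|^2$ there by at least $c^2(9/16-3q^2c^2)m_0^2$. At the
other points $|\omega|$ stays below $4m_0/5$. Hence, for small $c$ and large
frequencies, a cycle multiplies $\|\omega\|_0^2$ by at most $1-c^2/4$. After
$O(c^{-2})$ cycles we have $\|\omega\|_0<\kappa$; the constant here depends on
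$\kappa$.

During the process the defect stays bounded by its initial maximum plus $1$. By
(\ref{interp}), each step changes $f$ in the norm $\|\cdot\|_\alpha$, and $F$ in
the norm $\|\cdot\|_\beta$, by at most $Cc(2+\|\omega\|_0)$, where $\omega$ is the
initial defect. Choose $c$ so that this is less than $\eta$. By (\ref{noadd}), if
each frequency is large enough compared with the previous ones, the total change
also stays less than $\eta$.
\qed

\subsection{Stretching}

The corrugations make the defect small, but they give no control of the bending
bound. The next statement restores this control.

\bp\label{stretch}
{\bf (Control of bending)}
Let $F$ be a formal embedding with $\|\omega\|_0<\kappa$, and let $\gamma<1$,
$\eta>0$. Then $F$ is admissibly homotopic to a formal embedding $F'$ with
$\|F'-F\|_\gamma<\eta$ which has a bending bound $\Lambda$ satisfying
$\Lambda|\omega'|\le C\kappa$.
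\ep

\noindent{\bf Proof.}
{\bf A. Stretching reduces bending.}
For a $C^0$-small section $X$ of $G$ put $F_X=(f_X,G_X)=\hat r(f+X,G)$. Since
$\theta X=0$, we have $\theta\,d(f+X)=\omega-(d\theta)X$. By (\ref{project}),
$\omega_X(z)$ is therefore a smooth function of $z$ and $X(z)$, with no
dependence on the derivatives of $X$. It equals $\omega(z)$ when $X(z)=0$.

The map $dr$ is almost isometric on $G$, so
$|dX\,u|\le2|df_X\,u|+O(|u|)$. Hence
$$|d\theta_X(u)|\le C|df_X\,u|+O(|u|),\qquad
|\nabla_u\omega_X|=O(|u|+|df_X\,u|),$$
with constants independent of $X$. Moreover,
$$\theta_X\nabla^2f_X(u,u')=(\nabla_u\omega_X)u'-d\theta_X(u)\,df_X\,u'.$$
Suppose that $|df_X\,u|\ge\varrho|u|$ on $\ker\omega_X$, for a positive continuous
function $\varrho$. Then
$$\Lambda=C_0+A_0(\varrho^{-1}+\varrho^{-2})$$
is a bending bound for $F_X$, where $C_0$ depends only on $W$ and $A_0$ only on
$F$.

Choose a constant $\varrho_0>0$ with $|df\,u|>\varrho_0|u|$ for all $u\ne0$, and
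let $\Lambda_0$ be the corresponding value of $\Lambda$. Where $\omega\ne0$, the
plane $G$ is not contained in $T$. So the compact set
$\{|\omega|\ge\kappa/(2\Lambda_0)\}$ is covered by finitely many open sets $U_i$,
with $\overline U_i\subset\{\omega\ne0\}$, such that
\begin{itemize}
\item[$(**)$] over each $\overline U_i$ the bundle $G$ has a section which nowhere
lies in $T$.
\end{itemize}
Choose smooth functions $\chi_i$ supported in $U_i$, and put
$\varrho^2=\varrho_0^2+\sum\chi_i^2$. Take the $\chi_i$ so large that
$\Lambda\le C_0+1$ on this compact set. Everywhere we have $\Lambda\le\Lambda_0$.
Hence $\Lambda|\omega_X|\le(C_0+1)\kappa$ for all $C^0$-small $X$.

It remains to find $X$ such that $F_X$ is $C^\gamma$-close and admissibly
homotopic to $F$, and
\begin{equation}\label{long}
|df_X\,u|^2>\varrho_0^2|u|^2+\sum_{i,j}\chi_i^2\,d\psi_j(u)^2
\qquad\text{for }0\ne u\in\ker\omega_X .
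\end{equation}

\mn
{\bf B. Construction of $X$.}
We start with $X=0$ and add the terms of the sum in (\ref{long}) one at a time,
keeping $(**)$ true for $F_X$. Let the next term be $\chi^2d\psi^2$, with $\chi$
supported in $U=U_i$.

Over $U$, take the section given by $(**)$, project it to $T_X^\perp$, project
the result to $G_X$, and normalize. We get a unit section $\tau$ of $G_X$ which
is orthogonal to $G_X\cap T_X$. In particular $\tau\notin T_X$. Choose a smooth
field $\ell$ of linear forms on $\R^N$ with $\ell\circ df_X=d\psi$ and
$\ell(\tau)=0$. Let $\xi\in G_X$ be the vector dual to $\ell|_{G_X}$; then
$\xi\perp\tau$.

Choose a smooth $2\pi$-periodic function $p(s)$ with mean value zero, such that
$p\ge1$ near the zeros of $\cos s$ and $\chi^2|\xi|^2p\ge-1/2$ everywhere. This is
possible because the negative part of $p$ can be arbitrarily small. Then choose a
constant $A_1$ with $2p+A_1^2\cos^2s\ge1$, and put
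$$Y(z,s)=\chi^2p(s)\,\xi+A_1\chi\cos s\ \tau .$$
We have $\ell(Y)\ge-1/2$. So the operator $\mathcal L=1+Y\otimes\ell$ is
invertible, and it preserves $G_X$. For $w\in G_X\cap T_X=df_X(\ker\omega_X)$,
\begin{equation}\label{gain}
|\mathcal Lw|^2=|w|^2+\ell(w)^2\big(2\chi^2p+|Y|^2\big)\ge|w|^2+\chi^2\ell(w)^2 .
\end{equation}

Let $\widehat Y(z,s)\in G(z)$ be the periodic function with $\widehat Y(z,0)=0$
and $d_{f+X}r(\partial_s\widehat Y)=Y$. Put
$$X'=X+\lambda^{-1}\widehat Y(z,\lambda\psi).$$
As $\lambda\to\infty$, the maps $F_{X'}$ converge to $F_X$ uniformly with bounded
derivatives. Hence they converge in $C^\gamma$. Also $\omega_{X'}\to\omega_X$, and
$$df_{X'}=\mathcal L(z,\lambda\psi)\circ df_X+O(\lambda^{-1}).$$

Any limit of unit vectors in $\ker\omega_{X'}$ lies in $\ker\omega_X$. So
(\ref{gain}) and compactness give the strict inequality (\ref{long}), with the new
term included, for large $\lambda$. Property $(**)$ persists: apply $\mathcal L$ to
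the old sections and project them to $G_{X'}$.

To see that $f_{X'}(b,\cdot)$ is an embedding, integrate its differential along a
short geodesic:
$$f_{X'}(b,\exp_vu)-f_{X'}(b,v)=(1+\overline Y\otimes\ell)\,df_X\,u
+O(|u|^2+|u|/\lambda).$$
Here $\overline Y$ is an average of values of $Y(z,\cdot)$, $z=(b,v)$. So it is
bounded, and $\ell(\overline Y)\ge-1/2$. The right side is therefore at least a
fixed multiple of $|u|$, for $|u|$ below a bound independent of $\lambda$. More
distant points have distinct images by uniform convergence.

The same argument applies to $X+\sigma(X'-X)$, $\sigma\in I$. The defects along
this homotopy converge uniformly to $\omega_X$, so it is admissible for large
$\lambda$.
\qed

\subsection{Proofs of the approximation theorems}\label{sec:proof}

{\bf Proof of \ref{fibered}.}
Increasing the exponents, we may assume that $\alpha+\beta=1$ and
$0<\beta\le1/2$. By \ref{speed} in the Appendix, there is $L$ such that every
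formal embedding admissibly homotopic to $F$ has a Lipschitz rotation of speed
$\le L$. In this proof $C$ may depend on $L$.

Let $\kappa>0$. By \ref{defect} and \ref{stretch}, $F$ is admissibly homotopic to
a formal embedding $F_1$ with
$$\|f_1-f\|_\alpha<\eta/2,\qquad\|F_1-F\|_\beta<\eta/2,\qquad
\Lambda|\omega_1|\le C\kappa,$$
where $\Lambda$ is a bending bound for $F_1$. Apply \ref{mainlemma} to $F_1$ with
$\delta=\lambda^{-\alpha}\le\e=\lambda^{-\beta}$. For large $\lambda$, inequality
(\ref{interp}) gives
$$\|f'-f_1\|_\alpha\le C\delta^{1-\alpha}(\kappa/\e)^\alpha=C\kappa^\alpha,\qquad
\|\rG df'-F_1\|_\beta\le C\e^{1-\beta}(\kappa/\delta)^\beta=C\kappa^\beta .$$
The constant $C$ does not depend on $\kappa$ or $F_1$. So it suffices to choose
$\kappa$ small at the outset.
\qed

\mn
{\bf Proof of \ref{main} and \ref{rates}.}
Attach an outer collar to $V$ in $W$, obtaining $V^+$, and put $S=\partial V$.
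Extend $G_t$ to a smooth rotation of $V^+$, defined for $t\in[-1,2]$ and constant
near $\partial V^+$. Let $B$ be a circle containing $I$, and extend the coordinate
on $I$ to a smooth function $t:B\to[-1,2]$. Then $F(b,v)=G_{t(b)}(v)$ is a formal
embedding of $V^+$ with the smooth rotation $\Gamma_s(b,v)=G_{st(b)}(v)$. For $\K$
we take the union of $I\times K$, $\{0\}\times V^+$ and a small closed
neighborhood of $B\times\partial V^+$.

For \ref{main}, apply \ref{fibered}. For \ref{rates}, apply \ref{mainlemma} with a
constant $\Lambda$, after dividing $\e$ and $\delta$ by a large constant. The
wrinkles miss $B\times\partial V$ and bound small disks. So each of these disks
lies either in $B\times\Int V$ or outside $B\times V$. The restriction to
$I\times V$ is the required homotopy. If a wrinkle is born or dies exactly at
$t=1$, we can avoid this by an arbitrarily small linear rescaling of $t$.
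\qed

\subsection{Proof of sharpness}

Choose $t$ such that $G_t\ne G_0$, and let $\theta$ correspond to $G_t$. There is a
short smooth path in $V$ along which $\int\theta\,di_V\ne0$. Let $f$ be a wrinkled
embedding, and let $\theta'$ correspond to $\rG df$. Since $\theta'df=0$, along
this path we have
\begin{equation}\label{young}
0\ne\int\theta\,di_V=\int(\theta-\theta')\,df+\int\theta\,d(i_V-f).
\end{equation}
Integration by parts shows that the last term is $O(\|f-i_V\|_0)$.

Young's inequality \cite{Yo} states that
$|\int_0^1u\,dw|\le C_{\alpha,\beta}\|u\|_\beta\|w\|_\alpha$ for $\alpha+\beta>1$.
The same bound is obvious for $\alpha=1$, $\beta=0$. In these cases the right side
of (\ref{young}) would tend to zero if $\|f-i_V\|_\alpha\to0$ and
$\|\rG df-G_t\|_\beta\to0$, which is impossible. If $\beta>1/2$, we may replace
$\alpha$ by $\beta$, because $f$ is a component of $\rG df$. This covers all pairs
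which violate (\ref{range}).

Now suppose that $\|f-i_V\|_0\le\delta$ and $\|\theta'-\theta\|_0\le\e$. The first
term on the right of (\ref{young}) is $O(\e\Lip f)$. Writing $df=di_V+d(f-i_V)$ and
integrating by parts, we see that it is also $O(\e+\delta+\delta\Lip\theta')$. Both
lower bounds of \ref{sharp} follow.
\qed

\section{Applications}

\subsection{Directed wrinkled embeddings}

A wrinkled embedding $f$ is {\it $\mathcal A$-directed}, for
$\mathcal A\subset\Gr_nW$, if $\rG df(V)\subset\mathcal A$. The following statement
adds metric control to the $h$-principle \cite[3.1.1]{EM09} for tangential
rotations.

\bp\label{directed}
{\bf (Uniformly Lipschitz directed wrinkled embeddings)}
Let $\mathcal A$ be open, and let $G_t$ be a tangential rotation with
$G_1(V)\subset\mathcal A$. Then there is a constant $C$ with the following
property. For every $\delta>0$ there is a homotopy of wrinkled embeddings $f_t$,
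$f_0=i_V$, such that $f_1$ is $\mathcal A$-directed, $\|f_t-i_V\|_0\le\delta$ and
$\Lip f_t\le C$. In particular, $f_t$ can be chosen arbitrarily $C^\alpha$-close to
$i_V$ for every $\alpha<1$.
\ep

\noindent{\bf Proof.}
We may assume that $G_t$ is smooth. In \ref{rates}, fix $\e$ so small that the
closed $\e$-neighborhood of $G_1(V)$ lies in $\mathcal A$, and let $\delta\to0$.
Then use (\ref{interp}).
\qed

\subsection{Fractional Sobolev norms}

For a function $u$ on a compact $d$-dimensional manifold put
$$[u]_p^p=\iint\frac{|u(x)-u(y)|^p}{\dist(x,y)^{d+p/2}}\,dx\,dy .$$
The norm of $W^{1/2,p}$ is $\|u\|_{L^p}+[u]_p$.

\bp\label{sobolev}
{\bf (Approximation with half a derivative in $L^p$)}
Let $2<p<\infty$. In \ref{main} with $\alpha=\beta=1/2$ one can also make
$\rG df_t-G_t$ arbitrarily small in $W^{1/2,p}(I\times V)$. For $p=2$ this is
impossible unless the rotation is constant.
\ep

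\noindent{\bf Proof.}
Splitting the integral at the distance $\|u\|_0/\Lip u$ gives
$[u]_p^p\le C_p(\|u\|_0\Lip u)^{p/2}$. So the last step in the proof of
\ref{fibered} changes $F_1$ by at most a fixed multiple of $\kappa^{1/2}$ in this
seminorm. The change in \ref{stretch} is arbitrarily small, as we see by taking
$\gamma>1/2$.

Fix $\kappa$. Each of the $O(c^{-2})$ corrugations $u_\lambda$ in \ref{defect} has
$[u_\lambda]_p^p=O(c^p)$ and tends uniformly to zero. By the Brezis--Lieb lemma
\cite{BL}, $[u+u_\lambda]_p^p=[u]_p^p+[u_\lambda]_p^p+o(1)$ for fixed $u$. So the
total change $u$ has $[u]_p^p=O(c^{p-2})$, which is small for small $c$.

Let $p=2$, and let $X$ be a vector field along $V$ with compact support in the
interior of $I\times V$. The bilinear form $\int\theta'\,df(X)$ is continuous on
$W^{1/2,2}\times W^{1/2,2}$. It vanishes for wrinkled embeddings. In the limit we
get $\theta\,di_V=0$, so the rotation is constant.
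\qed

\section{Appendix: Rotations of bounded speed}

\subsection{Paths in the Grassmannian}

For $m\ge3$ the Grassmannian $\Gr_n(\R^m)$ has positive Ricci curvature. Hence the
index of a geodesic tends to infinity with its length \cite[\S19]{Mi}. Let $\Omega$
be the space of piecewise smooth paths between two fixed non-conjugate points, and
let $\Omega^E$ be the subspace of paths of energy at most $E$. By Morse theory
\cite[\S\S16, 17]{Mi}, for every $d$ the pair $(\Omega,\Omega^E)$ is $d$-connected
for all sufficiently large regular values $E$.

\subsection{The speed bound}

\bp\label{speed}
{\bf (Bounded speed)}
Let $F$ be a formal embedding which admits a rotation. Then there is $L$ such that
every formal embedding $F'$ admissibly homotopic to $F$ has a Lipschitz rotation of
speed $\le L$. For $m\ge3$ the number $L$ depends only on $k$ and $m$.
\ep

\noindent{\bf Proof.}
Let $F_\sigma$ be the admissible homotopy, and identify the bundles
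$f_\sigma^*TW$ by parallel transport. Follow the planes $T_\sigma$ backwards, then
the rotation for $F$, then the planes $G_\sigma$. This gives a rotation $\Gamma$
for $F'$.

\mn
{\bf The case $m=2$.}
A rotation of a line in a plane has a total angle, defined up to sign. This angle
is a multiple of $\pi$ exactly where the defect vanishes. So during an admissible
homotopy it changes by less than $\pi$ at each point. Replace $\Gamma$ by the
rotation through the same angle at constant speed. It is smooth, and its speed is
bounded in terms of the rotation for $F$.

\mn
{\bf The case $m\ge3$.}
We may assume that the paths of $\Gamma$ are broken geodesics. Near $\K$ they are
short, so there we may assume that they are the shortest geodesics from $T'$ to
$G'$. Take a fine triangulation of $\V$. We leave $\Gamma$ unchanged on the
simplices which meet $\K$. On the others we deform it with fixed ends, by induction
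over the skeleta, so that on the $j$-skeleton its paths have energy at most some
$E_j=E_j(k,m)$.

Over a $j$-simplex, trivialize $f'^*TW$ isometrically. The planes $T'$ and $G'$
are almost constant there. So there are smooth paths $g_z(s)\in SO(m)$, continuous
in $z$ and of speed bounded in terms of $m$, such that $s\mapsto g_z(s)\Gamma_s(z)$
belongs to $\Omega$. We get a map of the simplex to $\Omega$ which takes the
boundary to $\Omega^E$, where $E$ depends only on $E_{j-1}$ and $m$.

Increase $E$ so that $(\Omega,\Omega^E)$ is $(k+m)$-connected. Deform the map into
$\Omega^E$ relative to the boundary, and multiply by $g_z(s)^{-1}$. The resulting
paths have energy bounded in terms of $E$ and $m$. The deformation extends to the
higher simplices, since the bundle of paths from $T'$ to $G'$ is locally trivial.
This completes the induction.

The energy bound gives an integer $L_0=L_0(k,m)$ such that consecutive plane fields
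$\Gamma_{j/L_0}$ are close to each other. Approximate the intermediate fields by
smooth ones, without changing them near $\K$, and join consecutive fields by
shortest geodesics. This is the required rotation.
\qed

\begin{thebibliography}{HMW}

\bibitem[AG18]{AG18} D.~\'Alvarez-Gavela, {\it The simplification of
singularities of Lagrangian and Legendrian fronts}, Invent. Math. 214 (2018);
arXiv:1605.07259.

\bibitem[AG24]{AG24} D.~\'Alvarez-Gavela, {\it Flexibility of singularities and
beyond}, arXiv:2409.15401.

\bibitem[BL]{BL} H.~Brezis and E.~Lieb, {\it A relation between pointwise
convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc.
88 (1983), 486--490.

\bibitem[CDS]{CDS} S.~Conti, C.~De Lellis and L.~Sz\'ekelyhidi Jr.,
{\it $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings},
arXiv:0905.0370.

\bibitem[EM02]{EM02} Y.~Eliashberg and N.~Mishachev, {\it Introduction to the
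$h$-principle}, Grad. Stud. Math. 48, AMS, 2002.

\bibitem[EM09]{EM09} Y.~Eliashberg and N.~Mishachev, {\it Wrinkled embeddings},
Contemp. Math. 498 (2009), 207--232; arXiv:1108.1265.

\bibitem[Gr86]{Gr86} M.~Gromov, {\it Partial differential relations}, Springer,
1986.

\bibitem[Gr96]{Gr96} M.~Gromov, {\it Carnot--Carath\'eodory spaces seen from
within}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996,
79--323.

\bibitem[HMS]{HMS} P.~Haj{\l}asz, J.~Mirra and A.~Schikorra, {\it H\"older
continuous mappings, differential forms and the Heisenberg groups},
arXiv:2503.11506.

\bibitem[HMW]{HMW} N.~Hungerb\"uhler, T.~Mettler and M.~Wasem, {\it Convex
integration and Legendrian approximation of curves}, arXiv:1507.07661.

\bibitem[Ku]{Ku} N.~Kuiper, {\it On $C^1$-isometric imbeddings I, II}, Indag.
Math. 17 (1955), 545--556, 683--689.

\bibitem[Mi]{Mi} J.~Milnor, {\it Morse theory}, Ann. of Math. Stud. 51,
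Princeton, 1963.

\bibitem[Mu]{Mu} E.~Murphy, {\it Loose Legendrian embeddings in high dimensional
contact manifolds}, arXiv:1201.2245.

\bibitem[Na]{Na} J.~Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. 60
(1954), 383--396.

\bibitem[PT]{PT} \'A.~del Pino and L.~Toussaint, {\it Wrinkling $h$-principles
for integral submanifolds of jet spaces}, arXiv:2112.14720.

\bibitem[Sp05]{Sp05} D.~Spring, {\it Directed embeddings of closed manifolds},
Commun. Contemp. Math. 7 (2005), 707--725.

\bibitem[WY]{WY} S.~Wenger and R.~Young, {\it Lipschitz extensions into jet
space Carnot groups}, Math. Res. Lett. 17 (2010); arXiv:0911.0919.

\bibitem[Yo]{Yo} L.~C.~Young, {\it An inequality of the H\"older type, connected
with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}
\end{document}
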